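\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{paragr}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathsf{S}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\gra}{\mathscr{A}}
\newcommand{\grg}{\mathscr{G}}
\newcommand{\grh}{\mathscr{H}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\as}{\mathrm{as}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Add}{\mathsf{Add}}

\title[Butterflies by adjunction]
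{Butterflies and morphisms of 2-group stacks:\\ a proof by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldrovandi and Noohi proved that, over any site, the groupoid of butterflies
between two crossed modules is equivalent to the groupoid of additive functors
between their gr-stacks. We give a short proof. The butterfly of an additive
functor has a universal property, which makes the two constructions in the
theorem adjoint, and adjoint functors between groupoids are quasi-inverse. The
only result about stacks that we need is the universal property of
stackification. We also recover the biequivalence between crossed modules and
gr-stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A crossed module $G_\bullet=[G_1\to G_0]$ of sheaves of groups presents a
2-group stack, or gr-stack, $\grg$. An additive functor $\grh\to\grg$ need not
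come from a morphism of presentations $H_\bullet\to G_\bullet$. It can
nevertheless be recorded by a diagram of five sheaves of groups, called a
butterfly. This is the main theorem of Aldrovandi and Noohi.

\begin{theorem*}[{\cite[Theorem 4.3.1]{AN}}]
For any two crossed modules over a site there are quasi-inverse functors
\[
\Phi\colon \cat{B}(H_\bullet,G_\bullet)\rightleftarrows
\cat{WM}(H_\bullet,G_\bullet)\,:\!\Psi
\]
between the groupoid of butterflies and the groupoid of additive functors
$\grh\to\grg$.
\end{theorem*}

Our purpose is to give a simpler proof, in the same generality.

\subsection{The content of the paper}

A butterfly $E$ gives a pair of strict additive functors
$\cat{H}\xleftarrow{Q}\cat{E}\xrightarrow{P}\cat{G}$ between groupoids of crossed
modules, and $Q$ is a local equivalence. Write $a$ for stackification. An
additive functor $F$ gives the butterfly $\Psi(F)=H_0\times_{\grg}G_0$. The proof
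consists of two bijections:
\begin{equation}\label{eq:star}
\Hom(E,\Psi F)\;\cong\;\Hom(aP,FaQ)\;\cong\;\Hom(\Phi E,F).\tag{$*$}
\end{equation}
The first holds because the equations for a morphism of butterflies into
$\Psi F$ are the equations for an additive transformation. The second is the
universal property of stackification, and it defines $\Phi$. Hence $\Phi$ is left
adjoint to $\Psi$. Both categories are groupoids, so the unit and the counit are
invertible.

In \cite[\S\S4.3--4.4]{AN} the gr-stacks are first identified with stacks of
torsors. The functor $\Phi(E)$ and its additive structure are constructed on
torsors, $\Phi$ is shown to be fully faithful by the bitorsor form of Schreier
theory, and an isomorphism $F\cong\Phi\Psi F$ is built on trivial torsors and then
glued. None of these four steps occurs below. We never compute $\Phi(E)$ on an
object, nor either composite of $\Phi$ and $\Psi$. The remaining task, that
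$\Psi F$ is a butterfly, also becomes shorter. Its group structure needs no
formula for units or inverses, and the algebraic axioms for both wings are
instances of one identity, \eqref{eq:interchange}.

\subsection{Remarks on earlier work}

Butterflies are due to Noohi \cite{Noohi}. So are the associated fraction and the
description of a butterfly by means of the product $H_\bullet\times G_\bullet$.
He proves the theorem over a point, using cofibrant replacements and pushouts of
crossed modules. That proof rests on the projectivity of free groups, which is
not available over a general site. The functor $\Psi$ is that of \cite{AN}, and
its abelian ancestor is in \cite[\S1.4]{Deligne}. That $\Phi(E)$ is obtained by
inverting $Q$ is noted, as a consequence of the theorem, in \cite[\S5.4]{AN} and
\cite[\S5.1]{NoohiActions}. Here we take it as the definition.

The treatments closest to ours are those through fractions. Vitale \cite{Vitale}
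uses bipullbacks to show that, over a point, additive functors form the
bicategory of fractions of strict ones. Abbad, Mantovani, Metere and Vitale
\cite{AMMV} show that butterflies form such a bicategory of fractions in a
semi-abelian setting which includes sheaves of groups. To reach the theorem that
way one must still identify the localization with additive functors of stacks.
Drinfeld \cite[\S\S4--5]{Drinfeld} treats the analogue for rings over a point,
viewing butterflies as ``admissible correspondences'' and relating them to
Makkai's anafunctors. Lemma~\ref{lem:exact} expresses the same point of view.
Finally, the object of Proposition~\ref{prop:universal} is what 2-category theory
calls an iso-inserter, and the strictness of such limits of weak morphisms is a
known principle \cite{BKP}.

We claim none of these constructions. Our contribution is to combine them into
the adjunction \eqref{eq:star}, which proves the theorem with no calculus of
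fractions and without first composing butterflies.

\subsection{Organization of the paper}

Section~\ref{sec:recollections} fixes the definitions and proves the additive form
of the universal property of stackification. The theorem is proved in
section~\ref{sec:main}. Section~\ref{sec:bicategory} is a complement: it deduces
the biequivalence of \cite[Theorem 5.3.6]{AN}.

\subsection{Conventions and notations}

We work over an arbitrary small site $\s$. Fibered categories have essentially
small groupoids as fibers, and functors and transformations between them are over
$\s$. In formulas, elements of sheaves, objects and arrows all lie over one
unnamed object of $\s$, and the formulas commute with pull-back. Groups act on the
right.

\section{Recollections on gr-stacks and crossed modules}
\label{sec:recollections}

\subsection{Gr-stacks}

\begin{paragr}
A \emph{gr-category} is a monoidal groupoid in which $X\otimes-$ and $-\otimes X$
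are equivalences for every object $X$. We write $\as$ for the associator and $I$
for the unit. A \emph{gr-stack} is a monoidal stack whose fibers are
gr-categories. An \emph{additive functor} is a functor $A$ with a natural
isomorphism $\lambda=\lambda^A\colon AX\otimes AY\to A(X\otimes Y)$ such that
\begin{equation}\label{eq:hexagon}
A(\as)\circ\lambda\circ(\lambda\otimes\id)
=\lambda\circ(\id\otimes\lambda)\circ\as .
\end{equation}
Given additive functors $A,B$ and arrows $f\colon AX\to BX$ and
$f'\colon AY\to BY$, put
\[
f*f'=\lambda^B\circ(f\otimes f')\circ(\lambda^A)^{-1}\colon
A(X\otimes Y)\lto B(X\otimes Y).
\]
A natural transformation $\theta\colon A\Rightarrow B$ is \emph{additive} if
$\theta_{X\otimes Y}=\theta_X*\theta_Y$. Additive functors and additive
transformations form groupoids $\Add(-,-)$.

Cancelling $AI$ in $AI\otimes AI\cong AI$ gives $AI\cong I$. As in \cite{AN}, we
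leave unit constraints out of the data. They exist uniquely, and additive
transformations respect them \cite[\S2.4]{EGNO}.
\end{paragr}

\subsection{Stackification}

\begin{paragr}\label{par:stackification}
A morphism $q\colon\gra\to\grh$ of fibered categories is a \emph{local equivalence}
if it induces isomorphisms on the sheafified $\Hom$ presheaves and every object of
$\grh$ is locally isomorphic to an object in its image. For prestacks, the first
condition says that $q$ is fully faithful. Local equivalences are closed under
composition and finite products. We use the following standard fact
(\cite[II.2]{Giraud}, \cite[Tag 02ZM]{Stacks}).
\begin{quote}\itshape
If $q\colon\gra\to\grh$ is a local equivalence and $\grh$, $\grg$ are stacks, then
$F\mapsto Fq$ is an equivalence from the category of morphisms $\grh\to\grg$ to the
category of morphisms $\gra\to\grg$.
\end{quote}
\end{paragr}

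\begin{lemma}\label{lem:restriction}
Let $\grh$, $\grg$ be gr-stacks and let $q\colon\gra\to\grh$ be an additive local
equivalence. Then $F\mapsto Fq$ is an equivalence
$\Add(\grh,\grg)\to\Add(\gra,\grg)$.
\end{lemma}

\begin{proof}
We apply \ref{par:stackification} to the powers $q^n\colon\gra^n\to\grh^n$. Let
$F\colon\grh\to\grg$ be a morphism of stacks. By the case $n=2$, the rule for
composing additive functors,
\[
\lambda^{Fq}_{X,Y}=F(\lambda^q_{X,Y})\circ\lambda^F_{qX,qY},
\]
is a bijection between natural isomorphisms $\lambda^F$ and natural isomorphisms
$\lambda^{Fq}$. Since $\lambda^F$ is natural and $q$ satisfies \eqref{eq:hexagon},
each side of \eqref{eq:hexagon} for $Fq$ at $(X,Y,Z)$ is the corresponding side for
$F$ at $(qX,qY,qZ)$, followed by the isomorphism
$F(\lambda^q\circ(\id\otimes\lambda^q))$. So, by the case $n=3$, $F$ is additive if
and only if $Fq$ is.

Likewise, for $\alpha\colon F\Rightarrow F'$, the additivity equation for
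$\alpha q$ at $(X,Y)$ is that for $\alpha$ at $(qX,qY)$, followed by
$F'(\lambda^q)$. By the case $n=2$, $\alpha$ is additive if and only if $\alpha q$
is. The case $n=1$ now gives the lemma.
\end{proof}

\subsection{Crossed modules and their gr-stacks}

\begin{paragr}
A \emph{crossed module} $G_\bullet$ is a homomorphism $\partial\colon G_1\to G_0$ of
sheaves of groups, with an action of $G_0$ on the group $G_1$, such that
$\partial(g^x)=x^{-1}\partial(g)x$ and $g^{\partial g'}=g'^{-1}gg'$. Its groupoid
$\cat{G}$ is the prestack with objects $x\in G_0$ and arrows
$(x,g)\colon x\to x\,\partial g$, composed by multiplying in $G_1$. It is strictly
monoidal, with
\begin{equation}\label{eq:tensor}
(x,g)\otimes(x',g')=(xx',\,g^{x'}g').
\end{equation}

The \emph{associated gr-stack} $\grg$ comes with an additive local equivalence
$a\colon\cat{G}\to\grg$. By Lemma~\ref{lem:restriction} this determines $\grg$ up
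to additive equivalence, and we use nothing else about it. We write
$a\colon\cat{H}\to\grh$ for the same data attached to $H_\bullet$.
\end{paragr}

\section{Butterflies and weak morphisms}
\label{sec:main}

\subsection{Definitions and statement}

\begin{definition}\label{def:butterfly}
A \emph{weak morphism} from $H_\bullet$ to $G_\bullet$ is an object of
$\cat{WM}(H_\bullet,G_\bullet)=\Add(\grh,\grg)$. A \emph{butterfly} from
$H_\bullet$ to $G_\bullet$ is a commutative diagram of sheaves of groups
\[
\xymatrix@R=1.1pc{
H_1\ar[dd]_\partial\ar[dr]^\kappa&&G_1\ar[dl]_\imath\ar[dd]^\partial\\
&E\ar[dl]_\pi\ar[dr]^\jmath\\
H_0&&G_0}
\]
such that
\begin{enumerate}
\item[(B1)] $\jmath\kappa$ and $\pi\imath$ are trivial,
$\kappa(h^{\pi e})=e^{-1}\kappa(h)e$, and
$\imath(g^{\jmath e})=e^{-1}\imath(g)e$;
\item[(B2)] $1\to G_1\to E\to H_0\to1$ is an exact sequence of sheaves.
\end{enumerate}
A \emph{morphism of butterflies} is a homomorphism $E\to E'$ commuting with
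$\kappa,\imath,\pi,\jmath$. By (B2) and the short five lemma it is invertible. So
butterflies form a groupoid $\cat{B}(H_\bullet,G_\bullet)$.
\end{definition}

\begin{theorem}\label{thm:main}
The groupoids $\cat{B}(H_\bullet,G_\bullet)$ and $\cat{WM}(H_\bullet,G_\bullet)$ are
equivalent, by the quasi-inverse functors $\Phi$ and $\Psi$ of
section~\ref{sec:proof}.
\end{theorem}

\subsection{Factorizations}

The following notion lets us handle the two wings together.

\begin{definition}
A \emph{factorization} of a crossed module $K_\bullet$ is a pair of homomorphisms
of sheaves of groups $K_1\xrightarrow{\delta}E\xrightarrow{\rho}K_0$ with
\[
\rho\delta=\partial,\qquad \delta(k^{\rho e})=e^{-1}\delta(k)e.
\]
Morphisms of factorizations are homomorphisms commuting with $\delta$ and $\rho$.
\end{definition}

If we let $E$ act on $K_1$ through $\rho$, then $\delta$ is a crossed module. We
write $\cat{E}$ for its groupoid, and $R\colon\cat{E}\to\cat{K}$ for the strict
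additive functor $(e,k)\mapsto(\rho e,k)$.

\begin{paragr}\label{par:dictionary}
Diagrams as in Definition~\ref{def:butterfly} satisfying (B1) are the same as
factorizations of $H_\bullet\times G_\bullet$, with the same morphisms, by
\[
\delta(h,g)=\kappa(h)\,\imath(g),\qquad\rho=(\pi,\jmath).
\]
The only point to check is that $\delta$ is a homomorphism. This holds because
$\kappa(h)^{-1}\imath(g)\kappa(h)=\imath(g^{\jmath\kappa h})=\imath(g)$. In this case
we write $R=(Q,P)\colon\cat{E}\to\cat{H}\times\cat{G}$.
\end{paragr}

\begin{lemma}\label{lem:exact}
A factorization of $H_\bullet\times G_\bullet$ is a butterfly if and only if $Q$ is
a local equivalence.
\end{lemma}

\begin{proof}
The arrows $e\to e'$ above a given arrow $(\pi e,h)\colon\pi e\to\pi e'$ correspond
to the solutions $g$ of $\imath(g)=(e\,\kappa h)^{-1}e'$. The right side lies in
$\Ker\pi$, and every element of $\Ker\pi$ occurs (take $e=1$, $h=1$). So $Q$ is
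fully faithful if and only if $\imath\colon G_1\to\Ker\pi$ is bijective. An object
isomorphic to $\pi e$ has the form $\pi(e)\,\partial h=\pi(e\,\kappa h)$. So $Q$ is
locally essentially surjective if and only if $\pi$ is locally surjective.
\end{proof}

\begin{proposition}\label{prop:universal}
Let $K_\bullet$ be a crossed module, $\grg$ a gr-stack, and
$A,B\colon\cat{K}\to\grg$ additive functors. Put
\[
E(A,B)=\{(z,f)\mid z\in K_0,\ f\colon Az\to Bz\},\qquad \rho(z,f)=z.
\]
\begin{enumerate}
\item[(i)] With the product $(z,f)(z',f')=(zz',f*f')$ and a canonical map $\delta$,
this is a factorization of $K_\bullet$.
\item[(ii)] For any factorization $E$ of $K_\bullet$, the formula
$\varphi(e)=(\rho e,\theta_e)$ is a bijection between morphisms
$\varphi\colon E\to E(A,B)$ and additive transformations
$\theta\colon AR\Rightarrow BR$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Sections of $K_0$ and arrows of $\grg$ glue, so $E(A,B)$ is a sheaf. As
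$\cat{K}$ is strict, \eqref{eq:hexagon} reads
$\lambda\circ(\lambda\otimes\id)=\lambda\circ(\id\otimes\lambda)\circ\as$ for both
$A$ and $B$. The naturality of $\as$ then gives $(f*f')*f''=f*(f'*f'')$. Left and
right translations are bijective, because $K_0$ is a group and tensoring with an
arrow of $\grg$ is bijective on $\Hom$ sets. There is a section over every object
of $\s$, since $A1\cong I\cong B1$. A non-empty semigroup with bijective
translations is a group. So $E(A,B)$ is a sheaf of groups, and $\rho$ is a
homomorphism.

Transport along the arrow $u=(z,k)$ of $\cat{K}$ defines a right action of $K_1$ on
the underlying sheaf of sets:
\[
(z,f)\cdot k=\bigl(z\,\partial k,\ B(u)\circ f\circ A(u)^{-1}\bigr).
\]
Since $\lambda^A$ and $\lambda^B$ are natural, transporting $f$ along $u$ and $f'$
along $u'$ transports $f*f'$ along $u\otimes u'$. By \eqref{eq:tensor}, this says
\begin{equation}\label{eq:interchange}
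(e\cdot k)(e'\cdot k')=(ee')\cdot(k^{\rho e'}k').
\end{equation}
Put $\delta(k)=1\cdot k$, so that $\rho\delta=\partial$. Taking $e=e'=1$ in
\eqref{eq:interchange} shows that $\delta$ is a homomorphism. Taking $k=1$ and
$e'=1$ gives
\begin{equation}\label{eq:action}
e\,\delta(k')=e\cdot k'.
\end{equation}
Taking $e=1$ and $k'=1$ then gives $\delta(k)\,e'=e'\,\delta(k^{\rho e'})$.

(ii) A map of sheaves $\varphi$ over $K_0$ is a family of arrows
$\theta_e\colon A\rho e\to B\rho e$ compatible with pull-back. It is a homomorphism
if and only if $\theta_{ee'}=\theta_e*\theta_{e'}$, which is the additivity
equation. Naturality of $\theta$ along the arrow $(e,k)$ means that
$\varphi(e\,\delta k)=\varphi(e)\cdot k$. For a homomorphism $\varphi$, this is
equivalent to $\varphi(\delta k)=\delta k$, by \eqref{eq:action}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

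\subsubsection*{Definition of $\Psi$}
For a weak morphism $F$, apply Proposition~\ref{prop:universal} to
$K_\bullet=H_\bullet\times G_\bullet$ and put
\[
\Psi F=E(a\,\pr_2,\,Fa\,\pr_1)
=\{(y,x,f)\mid y\in H_0,\ x\in G_0,\ f\colon ax\to Fay\}.
\]
By \eqref{eq:action}, an arrow $(y,x,f)\to(y',x',f')$ in the groupoid of this
factorization is a pair of arrows $u\colon y\to y'$ and $v\colon x\to x'$ with
\[
a(v)=f'^{-1}\circ Fa(u)\circ f .
\]
Since $a\colon\cat{G}\to\grg$ is a local equivalence, there is exactly one $v$ for
each $u$, and each $Fay$ is locally isomorphic to some $ax$. So $Q$ is a local
equivalence, and $\Psi F$ is a butterfly by Lemma~\ref{lem:exact}.

For any butterfly $E$, with its functors $Q$ and $P$,
Proposition~\ref{prop:universal}(ii) gives
\begin{equation}\label{eq:first}
\Hom_{\cat{B}}(E,\Psi F)\cong\Hom_{\Add(\cat{E},\grg)}(aP,FaQ).
\end{equation}
For $\alpha\colon F\Rightarrow F'$ put
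$\Psi(\alpha)(y,x,f)=(y,x,\alpha_{ay}\circ f)$. Composing with $\Psi(\alpha)$
replaces $\theta\colon aP\Rightarrow FaQ$ by the additive transformation
$(\alpha aQ)\circ\theta$. Applied to the identity of $\Psi F$, this shows that
$\Psi(\alpha)$ is a morphism of butterflies. Thus $\Psi$ is a functor, and
\eqref{eq:first} is natural in $F$.

\subsubsection*{Definition of $\Phi$}
Let $E$ be a butterfly. By Lemma~\ref{lem:exact}, $aQ\colon\cat{E}\to\grh$ is an
additive local equivalence. By Lemma~\ref{lem:restriction} we may choose a weak
morphism $\Phi E$ with an additive isomorphism $(\Phi E)aQ\cong aP$, and
restriction along $aQ$ gives a bijection
\begin{equation}\label{eq:second}
\Hom_{\cat{WM}}(\Phi E,F)\cong\Hom_{\Add(\cat{E},\grg)}(aP,FaQ),
\end{equation}
natural in $F$.

\subsubsection*{Conclusion}
By \eqref{eq:first} and \eqref{eq:second}, $\Phi E$ represents the functor
$\Hom_{\cat{B}}(E,\Psi-)$ for every $E$. Hence $\Phi$ extends to a functor left
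adjoint to $\Psi$ \cite[IV.1]{MacLane}. The components of the unit and the counit
are arrows in groupoids, so they are invertible.\qed

\begin{remark}
Replacing $f$ by $f^{-1}$ identifies $\Psi F$ with the butterfly
$H_0\times_\grg G_0$ of \cite[\S4.3]{AN}. Quasi-inverses are unique up to
isomorphism, so the equivalence obtained here is the one constructed there.
\end{remark}

\section{The bicategory of crossed modules}
\label{sec:bicategory}

To pass from Theorem~\ref{thm:main} to a biequivalence, we must compare
compositions and show that every gr-stack has a presentation.

\subsection{Composition of butterflies}

\begin{paragr}
We recall the structure of the bicategory $\cat{XMod}(\s)$ of crossed modules and
butterflies (\cite{Noohi}, \cite[\S5.1]{AN}). The composite of a butterfly $D$ from
$L_\bullet$ to $H_\bullet$ and a butterfly $E$ from $H_\bullet$ to $G_\bullet$ is
\[
D\times_{H_0}^{H_1}E=(D\times_{H_0}E)\big/\{(\imath h,\kappa h)\mid h\in H_1\},
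\]
with $\kappa,\pi$ induced from $D$ and $\imath,\jmath$ from $E$. The associators are
induced by those of fiber products. The identity of $G_\bullet$ is the group
$G_0\ltimes G_1$ of arrows of $\cat{G}$, with $\pi$ the source, $\jmath$ the target,
$\imath(g)=(1,g)$ and $\kappa(g)=(\partial g,g^{-1})$. The unit constraints are
$[e,(x,g)]\mapsto e\,\imath(g)$ and $[(y,h),e]\mapsto e\,\kappa(h)^{-1}$.
\end{paragr}

\begin{proposition}\label{prop:composition}
For weak morphisms $F'$ from $L_\bullet$ to $H_\bullet$ and $F$ from $H_\bullet$ to
$G_\bullet$, the formula
\[
c\bigl((w,y,f'),(y,x,f)\bigr)=(w,x,F(f')\circ f)
\]
defines an isomorphism of butterflies
$\Psi F'\times_{H_0}^{H_1}\Psi F\to\Psi(FF')$. These isomorphisms make $\Psi$ a
homomorphism of bicategories.
\end{proposition}

\begin{proof}
On the fiber product, $c$ is a homomorphism by the naturality of $\lambda^F$. It
commutes with $\pi$ and $\jmath$. It commutes with transport along arrows of
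$\cat{L}$ and $\cat{G}$, hence with $\kappa$ and $\imath$. By \eqref{eq:action},
right multiplication by $(\imath h,\kappa h)$ replaces $(f',f)$ by
$(f'\circ a(u)^{-1},Fa(u)\circ f)$, where $u=(y,h)$, and this does not change $c$.
The fiber of $c$ over $(w,x,f'')$ projects bijectively onto the fiber of
$\pi\colon\Psi F'\to L_0$ over $w$, since $f=F(f')^{-1}\circ f''$ is forced. By
(B2), $c$ therefore induces an isomorphism on the quotient.

The formula for $c$ is natural in $F$ and $F'$. For three weak morphisms, both
bracketings send $(f'',f',f)$ to $FF'(f'')\circ F(f')\circ f$. Finally, since $a$ is
additive and fully faithful, sending $v\colon x\to x'$ to $(x,x',a(v)^{-1})$
identifies the identity butterfly with $\Psi(\id)$. By \eqref{eq:action}, this
identification turns $c$ into the two unit constraints.
\end{proof}

\subsection{Presentations and the biequivalence}

As in \cite[Proposition 5.3.7]{AN}, we present a gr-stack by a free group. We use
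two classical facts. Every gr-category is additively equivalent to a strict one
whose objects form a group \cite[\S8.3]{BL}. A groupoid in groups is, functorially,
the groupoid of a crossed module, whose $G_1$ is the kernel of the source map
\cite{BS}.

\begin{proposition}\label{prop:presentation}
Every gr-stack $\grg$ is associated to a crossed module.
\end{proposition}

\begin{proof}
Let $\langle X\rangle$ be the free group on a set $X$, and let $\cat{C}$ be a
gr-category. Then restriction $\Add(\langle X\rangle,\cat{C})\to\cat{C}^X$ is an
equivalence. It is essentially surjective because we may take $\cat{C}$ strict. It
is fully faithful because, by Proposition~\ref{prop:universal} over a point,
additive transformations $A\Rightarrow B$ are the homomorphic sections of
$E(A,B)\to\langle X\rangle$.

Choose objects $\xi_i\in\grg(U_i)$ representing all isomorphism classes in all
fibers, and put $N(V)=\langle\coprod_i\Hom(V,U_i)\rangle$. Choose additive functors
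$p_V\colon N(V)\to\grg(V)$ with isomorphisms $p_V(i,t)\cong t^*\xi_i$ on the
generators. For $r\colon W\to V$, the isomorphisms $(tr)^*\xi_i\cong r^*t^*\xi_i$
extend uniquely to an additive isomorphism $p_Wr^*\cong r^*p_V$. By uniqueness,
these are compatible with composition in $\s$. We obtain an essentially surjective
additive functor $N\to\grg$. By Lemma~\ref{lem:restriction} it extends, up to
isomorphism, to an additive functor $p\colon G_0\to\grg$ on the sheafification
$G_0$ of $N$.

Let $\cat{G}$ have objects $G_0$, and let its arrows $x\to x'$ be the arrows
$px\to px'$. Its sheaf of arrows is the group $E(p\,\pr_1,p\,\pr_2)$, formed for
the crossed module $[1\to G_0\times G_0]$. Composition is a homomorphism because
$\otimes$ is a functor. So $\cat{G}$ is the groupoid of a crossed module. The
tautological functor $\cat{G}\to\grg$ is a local equivalence, and $\lambda^p$ makes
it additive by the definition of $*$.
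\end{proof}

\begin{theorem}
The assignments $G_\bullet\mapsto\grg$ and $E\mapsto\Phi E$ give a biequivalence
from $\cat{XMod}(\s)$ to the 2-category of gr-stacks over $\s$. It is compatible
with restriction to the sites $\s/U$.
\end{theorem}

\begin{proof}
Consider the 2-category whose objects are crossed modules with a chosen associated
gr-stack, and whose $\Hom$ groupoids are the $\cat{WM}(-,-)$. Its forgetful functor
to gr-stacks is a biequivalence by Proposition~\ref{prop:presentation}. The
homomorphism $\Psi$ from it to $\cat{XMod}(\s)$, given by
Proposition~\ref{prop:composition}, is a biequivalence by Theorem~\ref{thm:main}.
Both commute with restriction.
\end{proof}

\begin{remark}
Aldrovandi and Noohi combine this biequivalence with 2-descent for gr-stacks
\cite[Appendix A]{AN} to conclude that crossed modules form a bistack. That descent
statement does not involve butterflies, and we neither use it nor reprove it.
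\end{remark}

\end{document}
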